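\documentclass{amsart}
\usepackage{amssymb}

\def\C{{\bf C}} \def\F{{\bf F}} \def\Q{{\bf Q}}
\def\R{{\bf R}} \def\T{{\bf T}} \def\Z{{\bf Z}}
\def\Qb{\overline{\Q}}
\def\OO{{\mathcal O}} \def\EE{{\mathcal E}} \def\pp{{\mathfrak p}}
\def\ab{{\rm ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hs}{hs}

\newtheorem*{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Theorem}{Theorem}

\begin{document}

\title{Irreducibility of polynomials $f(x,y)$ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Z[x,y]$ have degree $d$ and height $H$, and suppose that
$f(x^m,y)$ is absolutely irreducible for every $m\ge1$. We prove that
$f(\zeta,y)$ is irreducible over $\Q^{\ab}$ for every root of unity
$\zeta$ of order greater than $c\,d^8(\log dH)^3$. Thus the cyclotomic
Hilbert irreducibility theorem of Dvornicich and Zannier holds with a
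bound polynomial in the degree and the logarithmic height. We obtain
the same exponents for torsion points in any number of variables and
over the maximal abelian extension of any number field. The exponent
$8$ cannot be lowered below $2$.
\end{abstract}

\maketitle

\section{Introduction}

Over cyclotomic fields, Hilbert's irreducibility theorem holds with
explicit specializations, namely roots of unity. Let $K$ be a number
field, $x=(x_1,\dots,x_r)$, and let $f\in K[x,y]$ satisfy the pull-back
condition
\begin{equation}\tag{PB}
f(x_1^m,\dots,x_r^m,y)\mbox{ is absolutely irreducible for every }m\ge1.
\end{equation}
By a theorem of Dvornicich and Zannier \cite{DZ} (see also
\cite[Theorem 2.1]{Z}), $f(\zeta,y)$ is irreducible over the maximal
cyclotomic extension of $K$ for all torsion points $\zeta$ of
$\T=(\C^*)^r$ outside a finite union of proper torsion cosets. For
$r=1$ only finitely many roots of unity are exceptional, but their
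orders can be large. For instance $f=y^{99}+x^{99}y+1$ satisfies (PB),
and $y-\zeta^{9702}$ divides $f(\zeta,y)$ when $\zeta$ has order
$29403$.

The theorem has been applied to linear recurrences \cite{FZ}, to
Hilbert irreducibility and Bertini theorems on tori \cite{Z}, and to
multiplicative dependence \cite{OSSZ}. It leaves open how large the
exceptional set is in terms of $f$. The method of \cite{DZ} and
\cite{Z} is effective, but it is expensive in two places. Cyclotomic
integers are written as sums of roots of unity by means of Loxton's
theorem \cite{L}, and the number of summands, which becomes the
dimension of an auxiliary torus, grows like a power of the height of
$f$. Moreover the passage from roots to factors uses covers whose
degree can be exponential in $\deg f$. We know of no published explicit
bound. For the classical theorem, D\`ebes and Walkowiak \cite{DW} asked
for one good specialization of size polynomial in the degree and the
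logarithmic height. We show that at roots of unity a bound of this
shape holds for the whole exceptional set.

For $b\in\Z^r$ write $\zeta^b=\zeta_1^{b_1}\cdots\zeta_r^{b_r}$, let
$|b|$ be the Euclidean norm, and put
$$\lambda(\zeta)=\min\{|b|:\ 0\ne b\in\Z^r,\ \zeta^b=1\}.$$
For $r=1$ this is the order of $\zeta$. The maximal abelian extension
of $K$ is denoted by $K^{\ab}$.

\begin{Theorem}
There is a constant $c$, depending only on $K$ and $r$, with the
following property. Let $f\in\OO_K[x_1,\dots,x_r,y]$ satisfy {\rm (PB)}
and have total degree at most $d$, degree $n\ge2$ in $y$ and
height\footnote{The house $\hs(\alpha)$ of an algebraic number is the
largest absolute value of its conjugates. The height of $f$ is the
largest house of a coefficient.} at most $H$. If $\zeta$ is a torsion
point with
$$\lambda(\zeta)>c\,d^8(\log dH)^3,$$
then $f(\zeta,y)$ has degree $n$ and is irreducible over $K^{\ab}$.
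\end{Theorem}

The exponents do not depend on $r$ or $K$, and for $K\ne\Q$ the field
$K^{\ab}$ is larger than the one treated in \cite{DZ}. Since the height
enters only through its logarithm, a translation removes the condition
(PB) at polynomial cost. One then gets a single specialization which
serves all polynomials of a given size.

\begin{Corollary}
There is an absolute constant $c$ with the following property. Let
$d\ge2$ and $H\ge1$ be integers, let $\zeta$ be a root of unity of
order greater than $c\,d^{14}(\log dH)^3$, and put
$\alpha=(2dH)^{6d}+\zeta$. Then $f(\alpha,y)$ is irreducible over
$\Q^{\ab}$ for every absolutely irreducible $f\in\Z[x,y]$ in two
variables with $\deg f\le d$, $\deg_yf\ge2$ and height at most $H$.
\end{Corollary}

Our proof uses neither Loxton's theorem nor the structure theorem for
torsion points on subvarieties. We attach to a factor of $f(\zeta,y)$ a
solution of a linear system built from derivatives, and we control the
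specialization of this system by one nonzero minor. This is the
technique of Ruppert \cite{R} for reduction modulo $p$. Here the system
comes from an auxiliary polynomial, as in Siegel's method \cite{S}. We
verify its equations by playing Frobenius and inertia congruences
against the product formula, an idea of Amoroso, Dvornicich and Zannier
\cite{AD}, \cite{AZ}. The congruences are needed modulo a high power of
a small prime. For this we use the linear growth of the degree of a
Frobenius lift, which is familiar from Monsky--Washnitzer cohomology
(cf.\ \cite{K}). Section 2 states three lemmas and deduces the theorem
from them, and section 3 contains their proofs.

In section 4 we prove the corollary and give examples. They yield the
following lower bound for $r=1$.

\begin{Proposition}
For every $d\ge4$ with $d\equiv1\bmod3$ there is a polynomial
$f\in\Z[x,y]$ of degree $d$ and height $1$ which satisfies {\rm (PB)}
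and for which $f(\zeta,y)$ is reducible over $\Q(\zeta)$ when $\zeta$
has order $3(d-1)^2$.
\end{Proposition}

So the best exponent of $d$ in the theorem lies between $2$ and $8$. We
do not know whether the dependence on $H$ can be removed altogether.

\section{Restrictions on abelian factors}

The constants $c_1,c_2,\ldots\ge1$ and those implied by $\ll$ and $O$
depend only on $K$ and $r$. We put $h=\log(dH)$ and regard $\Qb$ as a
subfield of $\C$. For a point $\xi$ and an integer $a$, the power
$\xi^a$ is taken coordinatewise. For a scalar $t$ and $b\in\Z^r$ we
write $t^b=(t^{b_1},\dots,t^{b_r})$.

The weight $w(P)$ of a polynomial is its degree when each $x_j$ counts
$1$ and $y$ counts $d$. We put $\varrho=2(d+1)^rH$ and
$$\Big\|\sum p_{bi}x^by^i\Big\|=\sum\hs(p_{bi})\varrho^{\,i}.$$
This norm is submultiplicative.

We first make $f$ monic. Let $a(x)$ be its leading coefficient in $y$
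and put $f^*=a^{n-1}f(x,y/a)$. At a torsion point the coefficient of
$y^i$ in $f^*$ has house at most $(\varrho/2)^{n-i}$, so the roots of
$f^*$ there have house at most $\varrho$. The resultant
$\Delta={\rm Res}_y(f,f_y)$ is nonzero and equals $A_0f+A_1f_y$, where
$\deg_yA_i<n$ and the coefficients of $A_i$ are, up to sign, minors of
the Sylvester matrix. Put $R=a^{2n}\Delta$ and $A=a^{n+2}A_1(x,y/a)$.
Then $Af^*_y\equiv R\bmod f^*$. If $R(\zeta)\ne0$, then $f(\zeta,y)$
has degree $n$, and it is irreducible over $K^{\ab}$ if and only if
$f^*(\zeta,y)$ is.

In sections 2 and 3 we write $f$ for $f^*$, while $d$ and $h$ keep
their values. Thus $f$ is monic of degree $n$ in $y$, all
$f(x_1^m,\dots,x_r^m,y)$ are irreducible over $\C(x)$, and
\begin{equation}\label{bez}
Af_y\equiv R\bmod f,\qquad A\in\OO_K[x,y],\quad 0\ne R\in\OO_K[x],
\end{equation}
\begin{equation}\label{size}
w(f)\le nd,\quad \deg R\le4d^2,\quad w(A)\ll d^2,\quad
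\log(\|f\|+\|A\|+\|R\|)\ll dh.
\end{equation}

The first lemma says that a polynomial of small degree vanishes at few
conjugates of a torsion point without short relations.

\begin{Lemma}
Let $\kappa$ be any field, $\xi\in(\kappa^*)^r$ a point of finite order
$M$ with $\lambda(\xi)\ge\Lambda\ge2$, and $P\in\kappa[x]$ a nonzero
polynomial of degree at most $D$, where $D\ge1$. Then the proportion of
$a\in(\Z/M\Z)^*$ with $P(\xi^a)=0$ is $\ll D(\log\Lambda)/\Lambda$.
\end{Lemma}

Let $\zeta$ be a torsion point with $R(\zeta)\ne0$. By (\ref{bez}) the
roots of $f$ are holomorphic germs $y_1,\dots,y_n$ at $\zeta$, with
distinct values there. An {\it abelian factor at $\zeta$} is a product
$$G(x,y)=\prod_{i\in S}(y-y_i(x))\quad\mbox{with}\quad
G(\zeta,y)\in K^{\ab}[y].$$
Let $Y_G\to\T$ be the normalization of $\T$ in the field generated over
$\C(x)$ by the coefficients of $G$. Its degree divides $n!$. Let $B(G)$
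be its branch locus. By purity, $B(G)$ is a union of irreducible
hypersurfaces of $\T$, and it is contained in $\{R=0\}$.

Now let $\ell>n$ be a prime which splits completely in $K$. Fix an
embedding $\iota_0:\Qb\to\Qb_\ell$. Every
$\rho\in\Gal(\Qb_\ell/\Q_\ell)$ gives an element
$\sigma=\iota_0^{-1}\rho\iota_0$ of $\Gal(\Qb/K)$. We consider two
situations, each with a map $\psi:\T\to\T$, a field $F$ and an integer
$q$:
\begin{itemize}
\item[(I)] $\rho$ induces the $\ell$-th power map on
$\overline{\F}_\ell$, and $\psi(x)=x^\ell$, $F=K$, $q=\ell$.
\item[(II)] $\rho$ induces the identity on $\overline{\F}_\ell$, and
$\psi(x)=\eta x$ with $\eta\in\mu_\ell^r$, $F=K(\mu_\ell)$, $q=1$.
\end{itemize}
Put $\theta=2^{-r}(n+1)^{-1}$. The next lemma is the main step.

\begin{Lemma}
There is a constant $c_1$ with the following property. In situation
{\rm (I)} or {\rm (II)}, let $\zeta$ be a torsion point with
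$\sigma\zeta=\psi(\zeta)$, and assume:
\begin{itemize}
\item[(a)] no nonzero polynomial in $F[x]$ of degree at most
$c_1\ell d^6h$ vanishes at $\zeta$;
\item[(b)] the proportion of $\tau\in\Gal(F(\zeta)/F)$ for which
$\iota_0(R(\tau\zeta))$ is not a unit is at most $\theta/2$.
\end{itemize}
Then $\psi^{-1}(B(G))\subset\{R=0\}$ for every abelian factor $G$ at
$\psi(\zeta)$.
\end{Lemma}

\begin{Lemma}
Let $G$ be an abelian factor at $\zeta$.
\begin{enumerate}
\item If $0<\deg_yG<n$, then $B(G)$ is not empty.
\item Let $b\in\Z^r$ satisfy $t^bB(G)=B(G)$ for all $t\in\C^*$, and let
$\varepsilon$ be a root of unity with $R(\varepsilon^b\zeta)\ne0$. Then
there is an abelian factor $G_1$ at $\varepsilon^b\zeta$ with
$B(G_1)=B(G)$.
\end{enumerate}
\end{Lemma}

Granting the lemmas, we prove the theorem. Put
$$T=c_3d^2h,\qquad D=c_1Td^6h,\qquad \Lambda=c_2D\log D,$$
where first $c_2$ and then $c_3$ will be taken large. Then
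$\Lambda\ll d^8h^3$. Independently of $c_3$, the quantity
$D(\log\Lambda)/\Lambda$ is as small as we please if $c_2$ is large.

Let $\lambda(\zeta)\ge\Lambda$. The conjugates of $\zeta$ over $K$ make
up a proportion at least $1/[K:\Q]$ of its conjugates over $\Q$, so
Lemma 1 gives $R(\zeta)\ne0$. Suppose that $f(\zeta,y)$ is reducible
over $K^{\ab}$. By Lemma 3 there is an abelian factor at $\zeta$ whose
branch locus $B$ is not empty.

Each component of $B$ is defined by an irreducible factor of $R$ in
$\C[x]$. Let $\Gamma\subset\Z^r$ be generated by all differences of two
exponent vectors occurring in one and the same of these factors. The
generators have norm at most $8d^2$. Hence the order $t_0$ of the
torsion subgroup of $\Z^r/\Gamma$ is at most $(8d^2)^r$, by Hadamard's
inequality.

\medskip

{\sl Choice of $\ell$.} Fix a nonzero coefficient of $R$ and let $t_1$
be the absolute value of its norm to $\Q$. Consider the primes $\ell$
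with $4d^2+1<\ell\le T$ which split completely in $K$ and do not divide
$t_0t_1$. We have $\log(t_0t_1)\ll d^2h$, so the first and the last
condition exclude $\ll d^2h/\log(d^2h)$ primes. By Chebotarev's theorem
the number $m$ of remaining primes is $\gg T/\log T$ if $c_3$ is large.

We claim that for one of them the prime-to-$\ell$ part $\xi$ of $\zeta$
satisfies
\begin{equation}\label{xi}
\lambda(\xi)\ge\Lambda.
\end{equation}
Otherwise we find for each $\ell$ a vector $b_\ell$ with
$0<|b_\ell|<\Lambda$ such that the order of $\zeta^{b_\ell}$ is a power
of $\ell$. This order is not $1$, since $\lambda(\zeta)\ge\Lambda$.
Hence the $2^m$ subset sums of the $b_\ell$ are distinct, and
$2^m\le(2m\Lambda+1)^r$. As $\log\Lambda\ll\log T$, this is impossible
for large $c_3$. We fix a prime $\ell$ with (\ref{xi}).

\medskip

{\sl The hypotheses of Lemma 2.} Let $\zeta'=\xi'\omega$, where $\xi'$
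is a conjugate of $\xi$ and $\omega$ is any point of $\ell$-power
order. We check (a) and (b) for $\zeta'$ and both fields $F$. Let $M$
be the order of $\xi$. The automorphisms of $\Qb$ over
$K(\mu_{\ell^\infty})$ act on $\mu_M$ through a subgroup of
$(\Z/M\Z)^*$ of index at most $[K:\Q]$. If $P\in F[x]$ vanishes at
$\zeta'$, then $P(\omega x)$ vanishes at $\xi'^a$ for all $a$ in this
subgroup. For $P\ne0$ and $\deg P\le D$ this contradicts Lemma 1, and
(a) follows. In particular $R(\zeta')\ne0$.

Reduction to $\overline{\F}_\ell$ by means of $\iota_0$ sends the
conjugates of $\omega$ to $1$ and is injective on $\mu_M$. It does not
annihilate $R$, because $\ell\nmid t_1$. By Lemma 1 over
$\overline{\F}_\ell$, the proportion in (b) is
$\ll d^2(\log\Lambda)/\Lambda$. Since $D\ge d^3$, this is less than
$\theta/2$ for large $c_2$.

\medskip

{\sl Conclusion.} Consider all torsion points which have
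prime-to-$\ell$ part $\xi$ and carry an abelian factor with branch
locus $B$. We replace $\zeta$ by such a point of least order and write
$\zeta=\xi\omega$, where $\omega$ has order $\ell^s$.

{\sl Case 1:} $s=0$. Take $\rho$ as in (I). Then
$\zeta'=\sigma^{-1}\zeta$ satisfies
$\psi(\zeta')=\sigma\zeta'=\zeta$, and Lemma 2 gives
$\psi^{-1}(B)\subset\{R=0\}$. Let $P$ be the irreducible polynomial of
a component of $B$. Then $P(x^\ell)$ is divisible by no $x_j$, and it
is squarefree because $\psi$ is \'etale on $\T$. So it divides $R$. But
its degree is at least $\ell>\deg R$, a contradiction.

{\sl Case 2:} $s\ge1$. The point $\eta_0=\omega^{\ell^{s-1}}$ has order
$\ell$. For at least $\ell-1$ classes $j\bmod\ell$ the integer
$1+j\ell^{s-1}$ is prime to $\ell$. For each of them the inertia group
contains an element $\rho$ with
$$\sigma^{-1}\zeta=\xi\omega^{1+j\ell^{s-1}}=\eta_0^j\zeta.$$
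We apply Lemma 2 to this point, in situation (II) with
$\eta=\eta_0^{-j}$, and get $\eta_0^jB\subset\{R=0\}$. The hypersurface
$R=0$ has fewer than $\ell-1$ components. Hence every component of $B$
is fixed by a nontrivial power of $\eta_0$, and so by $\eta_0$ itself.
This means that $\eta_0^v=1$ for all $v\in\Gamma$.

Write $\eta_0=\varepsilon_0^b$ with $b\in\Z^r$ and a primitive
$\ell$-th root of unity $\varepsilon_0$. The scalar product with $b$ is
a homomorphism $\Z^r/\Gamma\to\Z/\ell\Z$. Since $\ell\nmid t_0$, it
lifts to a homomorphism $\Z^r/\Gamma\to\Z$. We may therefore assume
that $b$ is orthogonal to $\Gamma$, and then $t^bB=B$ for all
$t\in\C^*$. Choose $\varepsilon$ with
$\varepsilon^{\ell^{s-1}}=\varepsilon_0^{-1}$. The order of
$\varepsilon^b\omega$ divides $\ell^{s-1}$. We have seen that
$R(\varepsilon^b\zeta)\ne0$, so by Lemma 3 the point
$\varepsilon^b\zeta$ carries an abelian factor with branch locus $B$.
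This contradicts the choice of $\zeta$, and the theorem follows. \qed

\section{Proof of Lemmas 1, 2 and 3}

{\it Proof of Lemma 1:} We first count zeros in the whole cyclic group
and show that
\begin{equation}\label{count}
\#\{a\in\Z/M\Z:\ P(\xi^a)=0\}\le 2rDM/\Lambda.
\end{equation}
The argument is of the F\o lner type used for approximating $L^2$-Betti
numbers (cf.\ \cite{DM}). We may assume that $\epsilon=2D/\Lambda<1$.
The lattice $\Gamma_\xi=\{b:\xi^b=1\}$ has index $M$ in $\Z^r$. Its
open Voronoi cell $V\subset\R^r$ is convex, has volume $M$ and contains
the open ball of radius $\Lambda/2$ about $0$. By averaging we find
$u\in\R^r$ such that
$$\Omega=\Z^r\cap(u+(1-\epsilon)V)$$
has at least $(1-\epsilon)^rM$ elements.

Let $Q\ne0$ be a Laurent polynomial with exponents in $\Omega$. By
convexity the exponents of $PQ$ lie in $u+V$, so they are pairwise
incongruent modulo $\Gamma_\xi$. Since distinct characters are linearly
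independent, the function $a\mapsto(PQ)(\xi^a)$ on $\Z/M\Z$ is not
zero. We thus have a space of functions of dimension $\#\Omega$, all of
which vanish where $P(\xi^a)$ does. So there are at most
$M-\#\Omega\le r\epsilon M$ such $a$. This is (\ref{count}).

For every $b$ with $0<|b|<\Lambda$ choose a prime dividing the order of
$\xi^b$. Write $M=M_0M_1$, where $M_0$ is composed of the chosen primes
and $M_1$ is prime to them, and write $\xi=\xi_0\xi_1$ accordingly.
Then $\lambda(\xi_0)\ge\Lambda$. As $M_0$ has at most $(2\Lambda+1)^r$
prime divisors, Mertens' theorem gives
$M_0/\varphi(M_0)\ll\log\Lambda$. For fixed $a\bmod M_1$ we apply
(\ref{count}) to the point $\xi_0$ and the polynomial $P(\xi_1^ax)$.
The number of $a\in(\Z/M\Z)^*$ with $P(\xi^a)=0$ is therefore at most
$$\varphi(M_1)\cdot 2rDM_0/\Lambda\ll\varphi(M)D(\log\Lambda)/\Lambda,$$
as required. \qed

\bigskip

{\it Proof of Lemma 2:} Put $\OO=\OO_F$ and $e=[F:\Q]$, and let $\pp$
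be the prime of $\OO$ determined by $\iota_0$. In both situations
$\OO/\pp=\F_\ell$ and $eq\ll\ell$, and
\begin{equation}\label{frob}
P(\psi(x),y^q)\equiv P(x,y)^q\bmod\pp\qquad\mbox{for }P\in\OO[x,y].
\end{equation}
The ring $\OO$ is $\OO_K$ or $\OO_K[\mu_\ell]$, so it has a $\Z$-basis
of elements of house $\ll1$.

We introduce a new variable $z$ and put
$$\tilde f=f(\psi(x),z),\qquad \tilde A=A(\psi(x),z),\qquad
\tilde R=R(\psi(x)).$$
In weights $z$ counts $qd$, and in norms it is treated like $y$. By (a)
we have $R(\zeta)\ne0$, hence $\tilde R(\zeta)=\sigma(R(\zeta))\ne0$.
By (b) we have $R\not\equiv0\bmod\pp$.

Let $y_1,\dots,y_n$ and $z_1,\dots,z_n$ be the roots of $f$ and of
$\tilde f$, as germs at $\zeta$. The polynomial
$g=G(\psi(\zeta),y)\in K^{\ab}[y]$ divides $f(\sigma\zeta,y)$, so
$\sigma^{-1}g$ divides $f(\zeta,y)$. Define sets $S$ and $S'$ by
$$\sigma^{-1}g=\prod_{i\in S}(y-y_i(\zeta)),\qquad
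G(\psi(x),z)=\prod_{i\in S'}(z-z_i).$$
We are going to show that
\begin{equation}\label{goal}
\sum_{i\in S'}z_i^\nu\in\C(x,y_1,\dots,y_n)\qquad
\mbox{for }1\le\nu\le n.
\end{equation}
Fix $\nu$. With a large constant $c_4$ put
$$k=\lceil c_4ed^3h\rceil,\qquad \EE=(\OO/\pp^k)[x,1/R][y]/(f).$$
Until $c_4$ is fixed in Step 3, implied constants do not depend on it.

\medskip

{\sl Step 1: A root of $\tilde f$ in $\EE$.} Expand
$\tilde f(x,y^q+V)=\sum_{i=0}^n\gamma_iV^i$ with $\gamma_i\in\OO[x,y]$.
Put
$$u_1=R^q-A^q\gamma_1,\qquad u_i=-A^q\gamma_i\quad(i\ne1),\qquad
v_i=u_i/R^q\in\EE.$$
Then $w(u_i)\ll qd^2$. By (\ref{frob}) we have $\gamma_0\equiv f^q$ and
$\gamma_1\equiv f_y^q$ modulo $\pp$, so that $v_0,v_1\in\pp\EE$. Since
$A$ is a unit of $\EE$, the equation $\tilde f(x,y^q+V)=0$ is
equivalent to $V=\sum v_iV^i$. The iteration
$$V_0=0,\qquad V_{j+1}=\sum_iv_iV_j^i$$
satisfies $V_j\in\pp\EE$ and $V_{j+1}-V_j\in\pp^{j+1}\EE$. Hence
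$Z=y^q+V_k$ satisfies
$$\tilde f(x,Z)=0,\qquad Z\equiv y^q\bmod\pp\EE.$$

Regard $V_j$ as a polynomial in $v_0,\dots,v_n$, and give $v_i$ the
grade $1-i$. By induction $V_j$ is homogeneous of grade $1$. So a
monomial $\prod v_i^{m_i}$ in a power of $V_k$ has
$m_0\ge m_2+\dots+m_n$, and its total degree is at most $2m_0+m_1$. It
vanishes in $\EE$ if $m_0+m_1\ge k$. Thus only monomials of degree less
than $2k$ contribute to $Z^\nu$. Reduction modulo $f$ does not increase
the weight. With $t=2qk$ we therefore find $U\in\OO[x,y]$ and an
integer $\delta$ with $kqd^2\le\delta\ll kqd^2$ such that
$$R^tZ^\nu=U\mbox{ in }\EE,\qquad \deg_yU<n,\qquad w(U)\le\delta,
\qquad \deg R^t\le\delta.$$

\medskip

{\sl Step 2: The auxiliary polynomial.} Consider the pairs
$(P,Q)\in\OO[x]\times\OO[x,y]$ of degree at most $2\delta$ in $x$ with
$\deg_yQ<n$. They form a free $\OO$-module of rank
$N=(n+1)\binom{2\delta+r}{r}$. Those with
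$$(P,Q)\equiv(CR^t,CU)\bmod\pp^k\quad\mbox{for some }C\in\OO[x]
\mbox{ with }\deg C\le\delta$$
form a submodule. Since $R$ is not a zero divisor in $(\OO/\pp^k)[x]$,
the index of this submodule is $\ell^{k(N-N_0)}$, where
$N_0=\binom{\delta+r}{r}\ge\theta N$. Put
$$X=\ell^{k(1-\theta)/e}.$$
There are more than $X^{eN}\ge\ell^{k(N-N_0)}$ pairs whose $eN$ integer
coordinates lie in $[0,X]$. By the box principle the submodule contains
a pair $(P,Q)\ne(0,0)$ whose coefficients have house $\ll eX$. The
polynomial
$$W=P(x)z^\nu-Q(x,y)$$
lies in the kernel of the homomorphism $\pi:\OO[x,y,z]\to\EE$ which
sends $z$ to $Z$.

\medskip

{\sl Step 3: Its derivatives.} For $1\le j\le r$ define a derivation of
$\OO[x,y,z]$ by
$$\nabla_j=R\tilde R\,\frac{\partial}{\partial x_j}
-\tilde RAf_{x_j}\frac{\partial}{\partial y}
-R\tilde A\tilde f_{x_j}\frac{\partial}{\partial z}.$$
It preserves $\OO[x,y]$ and $\OO[x,z]$. By (\ref{bez}) it becomes
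$R\tilde R\,\partial/\partial x_j$ when germs $y_i$ and $z_{i'}$ are
substituted for $y$ and $z$.

The same holds in $\EE$. Indeed $\partial/\partial x_j$ extends to a
derivation $\partial_j$ of $\EE$ with $\partial_jy=-Af_{x_j}/R$.
Differentiating $\tilde f(x,Z)=0$ and multiplying by $\tilde A(x,Z)$
gives $\tilde R\,\partial_jZ=-(\tilde A\tilde f_{x_j})(x,Z)$. Hence
$\pi\circ\nabla_j=R\tilde R\,\partial_j\circ\pi$, and $\ker\pi$ is
stable under all $\nabla_j$.

Let $\nabla$ run through the products of fewer than $2n$ of the
operators $\nabla_j$, the empty product included. Then
$$\nabla W=P_\nabla(x,z)-Q_\nabla(x,y)\in\ker\pi,\qquad
P_\nabla=\nabla(Pz^\nu),\quad Q_\nabla=\nabla Q.$$
By (\ref{size}) each $\nabla_j$ raises the weight by $O(qd^2)$. Since
$k\ge d$, all weights remain $\ll\delta$. Each application of a
$\nabla_j$ then multiplies the norm by at most
$\exp(O(dh+\log\delta))$. Together with
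$\log\delta\ll\log c_4+\log\ell+h$ this gives
$$\log\big(n\|P_\nabla\|+n\|Q_\nabla\|\big)\le
\log X+O(d^2h+d\log\ell+d\log c_4).$$
On the other hand $\theta k(\log\ell)/2e\gg c_4d^2h\log\ell$. So we can
fix $c_4$ in such a way that
\begin{equation}\label{small}
n\|P_\nabla\|+n\|Q_\nabla\|<X\ell^{\theta k/2e}=\ell^{k(1-\theta/2)/e}
\qquad\mbox{for all }\nabla.
\end{equation}
From now on $\delta\ll\ell d^5h$.

It follows that $P\ne0$. For if $P=0$, then $C\equiv0$ and hence
$Q\equiv0\bmod\pp^k$. A nonzero element of $\pp^k$ has house at least
$\ell^{k/e}$, so (\ref{small}) would force $Q=0$ as well.

\medskip

{\sl Step 4: Vanishing at $\zeta$.} We claim that for every $\nabla$
the algebraic integer
$$\beta=\sum_{i\in S'}P_\nabla(\zeta,z_i(\zeta))
-\sum_{i\in S}Q_\nabla(\zeta,y_i(\zeta))$$
is zero. All $y_i(\zeta)$ and $z_i(\zeta)$ have house at most
$\varrho$, so (\ref{small}) gives
$\hs(\beta)<\ell^{k(1-\theta/2)/e}$.

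Let $\overline{\Z}_\ell$ be the valuation ring of $\Qb_\ell$, and let
$\mathfrak a$ be its ideal generated by $\iota_0(\pp^k)$. Take
$\tau\in\Gal(\Qb/F)$ such that $\iota=\iota_0\tau$ maps $R(\zeta)$ to a
unit. Since $\tau^{-1}\sigma\tau$ and $\sigma$ agree on $K^{\ab}$, we
have
\begin{equation}\label{abel}
\rho\iota=\iota\sigma\quad\mbox{on }K^{\ab}.
\end{equation}
Consequently the roots of $\iota(\tilde f(\zeta,z))$ are the numbers
$\rho\iota(y_i(\zeta))$, and by (\ref{bez}) they are distinct modulo
the maximal ideal.

For each $i$ the substitution $x\mapsto\iota\zeta$,
$y\mapsto\iota(y_i(\zeta))$ defines a homomorphism
$\EE\to\overline{\Z}_\ell/\mathfrak a$. The image of $Z$ is a root of
$\iota(\tilde f(\zeta,z))$ in this ring. Modulo the maximal ideal it is
congruent to $\iota(y_i(\zeta))^q$, hence to $\rho\iota(y_i(\zeta))$.
So it equals $\rho\iota(y_i(\zeta))\bmod\mathfrak a$.

By (\ref{abel}) we also have $\rho\iota(\sigma^{-1}g)=\iota g$. Thus
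the numbers $\rho\iota(y_i(\zeta))$ with $i\in S$ are exactly the
numbers $\iota(z_i(\zeta))$ with $i\in S'$. Adding the images of the
equation $\pi(\nabla W)=0$ for $i\in S$, we obtain
$\iota\beta\in\mathfrak a$.

Let $L/F$ be a finite Galois extension containing $\beta$ and the
coordinates of $\zeta$. By (b) the last conclusion holds for a
proportion at least $1-\theta/2$ of $\Gal(L/F)$. So the $\pp$-adic
order of $N_{L/F}(\beta)$ is at least $k(1-\theta/2)[L:F]$. If
$\beta\ne0$, then
$$\hs(\beta)^{e[L:F]}\ge|N_{L/\Q}(\beta)|\ge\ell^{k(1-\theta/2)[L:F]},$$
contrary to the upper bound. Hence $\beta=0$.

\medskip

{\sl Step 5: Vanishing identically.} Let $s$ be the dimension of the
complex vector space spanned by the $2n$ germs $Q(x,y_i)$ and
$P(x)z_i^\nu$. Let $J$ be the matrix with one row
$$\big(Q_\nabla(x,y_1),\dots,Q_\nabla(x,y_n),
P_\nabla(x,z_1),\dots,P_\nabla(x,z_n)\big)$$
for each $\nabla$. Over the field of meromorphic germs these rows span
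the same space as the partial derivatives of order less than $2n$ of
the row formed by the $2n$ germs. By the generalized Wronskian
criterion $J$ has rank $s$.

Reducing $Q_\nabla$ modulo $f$ and $P_\nabla$ modulo $\tilde f$, we
write
$$J=M(x)\begin{pmatrix}V_y&0\\0&V_z\end{pmatrix},$$
where $V_y$ and $V_z$ are the Vandermonde matrices of the $y_i$ and the
$z_i$, and the entries of $M(x)$ are polynomials in $\OO[x]$ of degree
$\ll\delta$. The matrix $M(x)$ has a nonzero $s\times s$ minor, of
degree $\ll n\delta\ll\ell d^6h$. We take for $c_1$ the constant
implied here. By (a) this minor does not vanish at $\zeta$. As $V_y$
and $V_z$ are invertible at $\zeta$, the matrix $J(\zeta)$ has rank
$s$.

The kernel of $J(\zeta)$ contains the space of linear relations among
the $2n$ germs. Both have dimension $2n-s$, so they coincide. Step 4
exhibits a vector of this kernel, and the corresponding relation is
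$$P(x)\sum_{i\in S'}z_i^\nu=\sum_{i\in S}Q(x,y_i).$$
Since $P\ne0$, this proves (\ref{goal}).

\medskip

{\sl Step 6: The branch locus.} By (\ref{goal}) and Newton's identities
the coefficients of $G(\psi(x),z)$ lie in the splitting field of $f$
over $\C(x)$, which is unramified outside $\{R=0\}$. The map $\psi$ is
an \'etale Galois cover of degree $\ell^r$ or $1$. This is prime to the
degree of $Y_G$, because $\ell>n$. So the pull-back of $Y_G$ by $\psi$
is normal and irreducible, and its function field is generated over
$\C(x)$ by the coefficients of $G(\psi(x),z)$. Its branch locus is
$\psi^{-1}(B(G))$, which must therefore lie in $\{R=0\}$. \qed

\bigskip

{\it Proof of Lemma 3:} A finite \'etale cover of a complex torus
splits completely after pull-back by a suitable $m$-th power map. If
$B(G)$ is empty, then $G$ therefore yields a factor of
$f(x_1^m,\dots,x_r^m,y)$ in $\C(x)[y]$ of degree $\deg_yG$. This degree
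must be $0$ or $n$, which proves part 1.

In part 2 the curve $t\mapsto t^b\zeta$ avoids $B(G)$, because
$\zeta\notin B(G)$. The pull-back of $Y_G$ to $\C^*$ is thus \'etale.
Hence for some $m$ the map $u\mapsto u^{mb}\zeta$ lifts to a morphism
$\C^*\to Y_G$ which sends $1$ to the point defined by the germ $G$. The
coefficients of $G$ are integral over $\C[x]$, so they are regular on
$Y_G$. Therefore the coefficients of $G(u^{mb}\zeta,y)$ are Laurent
polynomials in $u$.

By the uniqueness in Hensel's lemma the Taylor coefficients of $G$ at
$\zeta$ lie in $K^{\ab}$. So our Laurent polynomials have their Taylor
coefficients at $u=1$ in $K^{\ab}$, and hence belong to
$K^{\ab}[u,u^{-1}]$. Choose a root of unity $u_0$ with
$u_0^m=\varepsilon$. Its image in $Y_G$ lies over $\varepsilon^b\zeta$
and defines a germ $G_1$ there. This germ is conjugate to $G$ over
$\C(x)$, so it divides $f$ and has the branch locus $B(G)$. The
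coefficients of $G_1(\varepsilon^b\zeta,y)$ are the values of the
Laurent polynomials at $u_0$, and these lie in $K^{\ab}$. \qed

\section{Examples}

In this section $K=\Q$ and $r=1$.

\medskip

{\it Composition with cyclotomic polynomials.} Let $P\in\Z[y]$ have
degree $d\ge2$ and height $H$, and suppose that $P$ is not a $j$-th
power in $\C[y]$ for any $j\ge2$. Then $P(y)-x$ satisfies (PB). By the
theorem $P(y)-\zeta$ is irreducible over $\Q(\zeta)$ if the order $N$
of $\zeta$ exceeds $c\,d^8(\log dH)^3$. For all these $N$ the
polynomial $\Phi_N(P(y))$ is therefore irreducible over $\Q$, where
$\Phi_N$ is the $N$-th cyclotomic polynomial.

\medskip

{\it Proof of the Corollary:} Let $f$ be as in the corollary and put
$t=(2dH)^{6d}$. The sum of the absolute values of the coefficients is
at most $(2dH)^3$ for $f$ and for $f_y$. For the nonzero polynomial
$\Delta={\rm Res}_y(f,f_y)\in\Z[x]$ it is therefore at most
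$(2dH)^{3(2d-1)}<t$. Hence $\Delta(t)\ne0$.

Put $g(x,y)=f(t+x,y)$. The extension of $\C(x)$ defined by $g$ is
unramified over $x=0$, whereas the Galois extension $\C(x^{1/m})$ is
totally ramified there. So the two are linearly disjoint. As $g$ has no
nonconstant factor in $\C[x]$, neither has $g(x^m,y)$, and $g$
satisfies (PB). The logarithm of the height of $g$ is
$\ll d^2\log dH$. By the theorem $g(\zeta,y)=f(\alpha,y)$ is
irreducible over $\Q^{\ab}$ once the order of $\zeta$ exceeds a
constant times $d^8(d^2\log dH)^3$. \qed

\medskip

{\it Proof of the Proposition:} Put $k=d-1$, a multiple of $3$, and
$$f(x,y)=y^k+x^ky+1.$$
As a polynomial in $x$ over $\C[y]$, the polynomial
$f(x^m,y)=yx^{km}+(y^k+1)$ is primitive and satisfies Eisenstein's
criterion at any linear factor of $y^k+1$. So $f$ satisfies (PB). Let
$\zeta$ have order $3k^2$. Then $\omega=\zeta^{k^2}$ is a primitive
cube root of unity, and
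$$f(\zeta,\zeta^{k^2-k})=\omega^{k-1}+\omega+1=\omega^2+\omega+1=0.$$
Thus $f(\zeta,y)$, which has degree $k\ge3$, has a root in $\Q(\zeta)$.
\qed

\end{document}
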